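\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The local limit theorem for critical branching]{The local limit theorem for critical Galton--Watson processes with applications to conditioned trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for every Galton--Watson process with mean one, assuming neither a finite variance nor a regular tail. The point probabilities agree asymptotically with those of the continuous-time process with the same offspring law, and the stationary measure is given by an explicit renewal function up to an error $O(1/j)$. Under regular variation we obtain local forms of the limit theorems of Slack and of Nagaev and Wachtel. This extends the local theorem of Kesten, Ney and Spitzer to infinite variance. We apply the results to trees conditioned on the exact size of a distant generation.
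\end{abstract}

\maketitle

\section{Introduction}

Let $f(s)=\sum_{k\ge0}p_ks^k$ be a probability generating function with $f'(1)=1$ and $p_1<1$, and let $f_n=f\circ\cdots\circ f$ be its $n$-fold iterate. We study the size of the individual Taylor coefficients of $f_n$ for large $n$. These are the probabilities $\PP(Z_n=j)$, where $Z_n$ is the size of the $n$-th generation of the critical Galton--Watson process with offspring law $(p_k)$. We write $Q_n=\PP(Z_n>0)$ and $d=\gcd\{k:p_k>0\}$.

If the offspring variance $\sigma^2$ is finite, then the law of $Q_nZ_n$ given $Z_n>0$ tends to the exponential law. The local form of this fact is
\begin{equation}\label{KNS}
\PP(Z_n=j)\sim\frac{4d}{\sigma^4n^2}\exp\Big(-\frac{2j}{\sigma^2n}\Big)\qquad(j\to\infty,\ j=O(n),\ d\mid j).
\end{equation}
It was proved by Kesten, Ney and Spitzer \cite{KNS} under an additional logarithmic moment condition, and by Nagaev and Vakhtel \cite{NV} for finite variance alone. Chistyakov \cite{Ch} had earlier treated continuous time.

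For infinite variance the integral theory is well developed. Suppose that
\begin{equation}\label{RV}
f(s)=s+(1-s)^{1+\alpha}L(1-s),\qquad 0\le\alpha\le1,
\end{equation}
with $L$ slowly varying at $0$. For $\alpha>0$, Slack \cite{S1} found the conditional limit law of $Q_nZ_n$, and he showed in \cite{S2} that this hypothesis is necessary for a nondegenerate limit. Nagaev and Wachtel \cite{NW} treated $\alpha=0$ with a nonlinear scaling. Vatutin, Dyakonova and Khusanbaev \cite{VDK} recently obtained integral small deviation asymptotics for $\alpha>0$. The local problem has lagged behind. To our knowledge, no analogue of \eqref{KNS} has been proved for general laws of the form \eqref{RV}, and the growth of their stationary measures has been known only through partial sums.

We solve this problem for all critical offspring laws. Theorem \ref{main} determines the stationary measure pointwise and identifies $\PP(Z_n=j)$ with the corresponding probability for a continuous-time process, whose generating function is obtained by one quadrature. Under \eqref{RV}, including the case $\alpha=0$, it yields explicit formulas that are uniform in $j$ (Theorem \ref{regular}). We then describe the family tree conditioned on $Z_n=j$ (Theorem \ref{trees}).

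Our method starts from Wang's proof of the monotone central limit theorem \cite{Wang}. There a self-map $F$ of the half-plane with $F(z)-z\approx-c/z$ is conjugated by $z^2$, which is essentially a primitive of the reciprocal of the displacement $F(z)-z$. The iteration becomes a translation plus a sum of errors, and the errors are controlled by a truncated second moment. We follow this scheme with the primitive $W$ of $1/(f(s)-s)$. On the real segment this conjugacy is classical in branching theory \cite{S1,NW}, and in continuous time it is exact \cite{Zo}. A link between monotone convolution and branching was noted by Franz \cite{Fr}, and Anshelevich and Williams \cite{AW} compared monotone convolution powers with a flow. The new step is to sum the errors \emph{coefficient by coefficient}. We do this with a majorant built from divided differences (Lemma \ref{lazy}), which uses only the finiteness of the mean.

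Section 2 fixes the notation and proves some elementary estimates. The results are stated in Section 3 and proved in Section 4.

\section{Setting and Basic Properties}

\subsection{Branching processes}

Let $\xi$ have generating function $f$. Our assumptions imply $p_0>0$ and $\PP(\xi>1)>0$. The process starts from one ancestor, and $\PP_k$ refers to $k$ ancestors. The letter $C$ denotes constants that depend only on $f$.

The series $g(s)=\sum_{k\ge0}\PP(\xi>k)s^k$ is a probability generating function. Put
\[
\phi(s)=f(s)-s=(1-s)(1-g(s)),\qquad \Lambda(x)=1-g(1-x)=\frac{\phi(1-x)}{x}.
\]
The only zero of $\phi$ in the closed unit disc is $s=1$. The function $\Lambda$ is increasing and concave on $[0,1]$, with $\Lambda(0)=0$ and $\Lambda(1)=p_0$. Hence
\begin{equation}\label{Lam}
p_0x\le\Lambda(x)\le 1-f'(1-x)=\Lambda(x)+x\Lambda'(x)\le2\Lambda(x).
\end{equation}
The conjugacy function is
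\[
W(s)=\int_0^s\frac{dt}{\phi(t)},\qquad\text{so that}\qquad W(1-x)=\int_x^1\frac{dy}{y\Lambda(y)}.
\]
It tends to infinity as $s\uparrow1$, and concavity of $\Lambda$ gives
\begin{equation}\label{doubling}
W(1-x/2)\le2W(1-x)+C.
\end{equation}
We set
\[
\Delta_n=Q_n-Q_{n+1}=Q_n\Lambda(Q_n),\qquad \tau_{n,j}=\Lambda(Q_n)\,W(1-1/j).
\]
The limits $\pi_j=\lim_n\PP(Z_n=j)/\Delta_n$, $j\ge1$, exist and form the \emph{stationary measure} of the process \cite{KNS,AN}. Their existence will also follow from our proofs.

Let $Y_t$ be the continuous-time process in which every individual lives for a standard exponential time and is then replaced by a copy of $\xi$ children. Its generating function $F_t$ satisfies $\partial_tF_t=\phi(F_t)$ and $F_t'(1)=1$ (see \cite{AN}). Thus
\begin{equation}\label{flow}
W(F_t(s))=W(s)+t\quad(0\le s<1),\qquad F_t'=\phi(F_t)/\phi.
\end{equation}
We use the times $t_n=W(1-Q_n)$, for which $\PP(Y_{t_n}>0)=Q_n$. Since $1\le W(f(s))-W(s)\le1/f'(s)$ for $0<s<1$, we have $t_n\sim n$.

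\subsection{The renewal function}

Define $V$ and $u$ by
\[
\frac1{\phi(s)}=\sum_{j\ge1}V(j)s^{j-1},\qquad V(j)=0\quad(j\le0),\qquad u_j=V(j+1)-V(j).
\]
Then $\sum_{j\ge0}u_js^j=1/(1-g(s))$ and $V(1)=1/p_0\ge1$. This $V$ is the scale function of the skip-free walk with steps $1-\xi$ (see \cite{AV}). The following facts are standard, and we include the proof.

\begin{prop}\label{renewal}
For integers $i$, $j\ge1$ and $k\ge0$ we have:
\begin{enumerate}
\item $0\le V(i+k)-V(i)\le V(k)$;
\item $1/2\le V(j)\Lambda(1/j)\le e$, and in particular $V(j)\to\infty$;
\item $ju_j\le3V(j)$ and $V(j)-V(j-k)\le6V(j)\min(1,k/j)$.
\end{enumerate}
\end{prop}

\begin{proof}
The number $V(j)$ is the expected number of visits to $[0,j)$ by a walk that starts at $0$ and has steps with generating function $g$. Restarting the walk at its first visit to $[i,i+k)$ gives (1).

Next, $1/\Lambda(1/j)=\sum_ku_k(1-1/j)^k$. Keeping the terms $k<j$ gives the upper bound in (2). Grouping the terms in blocks of length $j$ and using (1) gives the lower bound.

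Comparing coefficients in $\phi\cdot(1/\phi)=1$ shows that $V(j)=\mathbb{E}V(j+1-\xi)$ for $j\ge1$. The walk with steps $1-\xi$ moves up by at most one. By optional stopping, $V(j)/V(j+1)$ is therefore the probability that this walk, started at $0$, reaches $1$ before $(-\infty,-j]$. This probability is nondecreasing in $j$. For $j\ge2$ and $m=\lfloor j/2\rfloor$ we obtain
\[
\big(V(j+1)/V(j)\big)^m\le V(j)/V(j-m)\le2,
\]
and so $u_j\le V(j)/m\le3V(j)/j$. The case $j=1$ follows from (1). Summation gives the second bound in (3) for $k\le j/2$, and that bound is trivial for $k>j/2$.
\end{proof}

\subsection{An algebra of power series}

We write $[G]_k$ for the coefficient of $s^k$ in $G$, and $\|G\|=\sum_k|[G]_k|$. This norm is submultiplicative. If $G$ is a probability generating function, then $\|1-G\|=2(1-G(0))$. Applying this to $G$, $g\circ G$ and $f'\circ G$, with $q=1-G(0)$, we get
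\begin{equation}\label{norms}
\|\phi\circ G\|\le4q\Lambda(q),\qquad\|1-f'\circ G\|\le4\Lambda(q).
\end{equation}
Let $\cA$ be the set of series $G$ for which $\|G\|<\infty$ and
\[
N(G)=\sup_{0<x\le1}\frac1{\Lambda(x)}\sum_k|[G]_k|\min(1,kx)<\infty.
\]

\begin{prop}\label{algebra}
\begin{enumerate}
\item A probability generating function $G$ belongs to $\cA$ if $1-G(1-x)\le C\Lambda(x)$ on $(0,1]$.
\item $\cA$ is an algebra containing the polynomials. If $G\in\cA$ has no zeros in the closed unit disc, then $1/G\in\cA$.
\item If $G\in\cA$, then $|[G/\phi]_{j-1}-G(1)V(j)|\le6eN(G)$ for all $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $\min(1,kx)\le2(1-(1-x)^k)$. Polynomials belong to $\cA$ by \eqref{Lam}, and $N(GH)\le N(G)\|H\|+\|G\|N(H)$. For the inverse we use a familiar argument (cf.\ \cite{Br}). By Wiener's theorem $\|1/G\|<\infty$, so there is a polynomial $P$ such that $E=1-PG$ has norm at most $1/2$. Then $1/G=P\sum_{m\ge0}E^m$ and $N(E^m)\le m2^{1-m}N(E)$. This proves (2). Finally, $[G/\phi]_{j-1}=\sum_k[G]_kV(j-k)$, so (3) follows from parts (2) and (3) of Proposition \ref{renewal}.
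\end{proof}

\section{Main Results}

\subsection{Local limit theorems}

For $n\ge1$, both $\PP(Z_n=j)$ and $\pi_j$ vanish unless $d\mid j$. Our first theorem makes no assumption beyond criticality.

\begin{thm}[General local limit theorem]\label{main}
Let $f'(1)=1$ and $p_1<1$, and let $j$ run through the positive multiples of $d$.
\begin{enumerate}
\item The stationary measure satisfies $|j\pi_j-dV(j)|\le C$.
\item For all $n\ge1$ we have $j\,\PP(Z_n=j)\le C\min\{Q_n,\Delta_nV(j)\}$.
\item As $j\to\infty$, uniformly in $n\ge1$,
\[
\PP(Z_n=j)=d\,\PP(Y_{t_n}=j)+o\big(\Delta_nV(j)/j\big).
\]
\item If $n\to\infty$ and $j=j_n$ satisfies $\pi_j>0$ and $\tau_{n,j}\to0$, then $\PP(Z_n=j)\sim\Delta_n\pi_j$.
\end{enumerate}
\end{thm}

The error in (3) is negligible on the range of $j$ that carries the conditional law of $Z_n$, as the next statement shows.

\begin{cor}\label{TV}
If $d=1$, then the total variation distance between the law of $Z_n$ given $Z_n>0$ and the law of $Y_{t_n}$ given $Y_{t_n}>0$ tends to zero.
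\end{cor}

Under \eqref{RV} we have $\Lambda(x)=x^\alpha L(x)$, and the answer becomes explicit. For $0<\alpha\le1$ define
\[
h_\alpha(x)=\Gamma(1+\alpha)\sum_{m\ge0}\binom{-1-1/\alpha}{m}\frac{x^{m\alpha}}{\Gamma(1+\alpha+m\alpha)},\qquad x\ge0.
\]
This function is continuous, $h_\alpha(0)=1$, and $h_1(x)=e^{-x}$.

\begin{thm}[Regularly varying case]\label{regular}
Assume \eqref{RV}. Then
\[
\pi_j\sim\frac{d\,j^{\alpha-1}}{\Gamma(1+\alpha)L(1/j)}\qquad(j\to\infty,\ d\mid j).
\]
As $n\to\infty$, uniformly in $j\ge1$,
\[
\PP(Z_n=j)=\begin{cases}\Delta_n\pi_j\,\big(h_\alpha(jQ_n)+o(1)\big),&0<\alpha\le1,\\[2pt] \Delta_n\pi_j\,\big(e^{-\tau_{n,j}}+o(1)\big),&\alpha=0.\end{cases}
\]
Moreover, $h_\alpha$ is strictly positive and tends to zero at infinity.
\end{thm}

\begin{rem}
If $\alpha>0$, $d\mid j$ and $jQ_n\to x\in(0,\infty)$, the theorem gives
\[
\PP(Z_n=j)\sim d\,Q_n^2\,\frac{x^{\alpha-1}h_\alpha(x)}{\Gamma(1+\alpha)}.
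\]
The last factor is the density of Slack's limit law. For finite variance we recover \eqref{KNS}. The error terms above are additive, so we make no claim about relative errors in the large deviation range $\tau_{n,j}\to\infty$.
\end{rem}

\begin{example}
Let $d=1$ and $\PP(\xi>k)\sim c/(k\log^2k)$. Then $\Lambda(x)\sim c/\log(1/x)$ and $W(1-x)\sim\log^2(1/x)/(2c)$. Since $t_n\sim n$, we have $\Lambda(Q_n)\sim\sqrt{c/(2n)}$. Therefore
\[
\PP(Z_n=j\mid Z_n>0)\sim\frac{\log j}{j\sqrt{2cn}}\exp\Big(-\frac{\log^2j}{2\sqrt{2cn}}\Big)
\]
whenever $j\to\infty$ and $\log j=O(n^{1/4})$. No local regularity of $p_k$ is needed.
\end{example}

The next example displays the mechanism of the proofs.

\begin{example}
Let $f(s)=1/(2-s)$, so that $V(j)=j+1$ and $f_n(s)=1-(1-s)/(1+n(1-s))$. In continuous time, $(W\circ F_t)'$ equals $W'$ for every $t$. In discrete time we find
\[
(W\circ f_n)'(s)=\frac1{(1-s)^2}+\frac1{(1-s)(1+n(1-s))},
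\]
whose coefficient of $s^{j-1}$ is $V(j)-(n/(n+1))^j$. So the errors of all $n$ steps together change each coefficient by a bounded amount. Lemma \ref{key} shows that this is always the case. Here $j\pi_j=V(j)-1$, so the constant in Theorem \ref{main}(1) cannot be replaced by $o(1)$.
\end{example}

\subsection{Applications to conditioned trees}

\emph{Kesten's tree} is the infinite random tree whose first $h$ generations have, for every $h$, the Galton--Watson law weighted by $Z_h$. \emph{Local convergence} of random trees means convergence in law of their first $h$ generations for every $h$. Abraham and Delmas \cite{AD} considered conditioning on the size of a distant generation when the variance is finite. On the event $Z_n>0$, let $D_n$ be the least $m$ such that all of generation $n$ descends from one member of generation $n-m$.

\begin{thm}\label{trees}
Let $j_n$ be positive multiples of $d$.
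\begin{enumerate}
\item If $\liminf_nj_n\PP(Z_n=j_n)/(\Delta_nV(j_n))>0$, then the tree conditioned on $Z_n=j_n$ converges locally to Kesten's tree.
\item Assume \eqref{RV} with $\alpha>0$. If $j_n\to\infty$, $j_nQ_n\to x$ and $j_nQ_{m_n}\to y$, where $0\le x<y<\infty$, then
\[
\PP(D_n\le m_n\mid Z_n=j_n)\to h_\alpha(y)/h_\alpha(x).
\]
\end{enumerate}
\end{thm}

Suppose that $\pi_{j_n}>0$. By Theorems \ref{main} and \ref{regular}, the hypothesis of (1) holds for every critical law when $\tau_{n,j_n}\to0$. Under \eqref{RV} it holds when $j_nQ_n$ is bounded (for $\alpha>0$) or $\tau_{n,j_n}$ is bounded (for $\alpha=0$).

\section{The Proofs}

\subsection{Proof of Theorem \ref{main}}

The main objects are the series
\[
H_n=(W\circ f_n)'=\frac{f_n'}{\phi\circ f_n},\qquad n\ge0.
\]
They satisfy $H_0=1/\phi$ and $H_{n+1}=TH_n$, where $TG=f'\cdot(G\circ f)$.

For series in one or two variables, $G\preceq H$ means that every coefficient of $G$ is bounded in modulus by the corresponding coefficient of $H$. This relation is preserved by products, by $T$, and by substituting probability generating functions. All series below converge absolutely when the variables lie in the open unit disc. We use the divided difference
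\[
G[s,t]=\frac{G(t)-G(s)}{t-s}=\sum_k[G]_k\sum_{a+b=k-1}s^at^b.
\]
If $G(s)$ and $P(s,t)$ have nonnegative coefficients and $P^\circ(s)=P(s,s)$, then
\begin{equation}\label{divided}
G[s,t]\,P(s,t)\preceq(GP^\circ)[s,t].
\end{equation}
Indeed, by linearity it is enough to take $G$ and $P$ to be monomials, and then \eqref{divided} is evident.

We first treat offspring laws close to the point mass at $1$.

\begin{lem}\label{lazy}
Suppose that $p_1\ge4/5$, and put
\[
\eta=f'-p_1,\qquad\theta=\frac{2\eta}{p_1-2\eta},\qquad K=\frac{\theta(1)-\theta}{\phi}.
\]
Then $\sum_{n\ge0}|[H_{n+1}-H_n]_k|\le[K]_k$ for every $k\ge0$.
\end{lem}

\begin{proof}
The series $\eta$ has nonnegative coefficients and $\eta(1)\le1/5$. Hence $\theta$ has nonnegative coefficients, $\theta(1)\le1$, and
\begin{equation}\label{theta}
\theta=\frac{\eta\,(2+\theta)}{p_1-\eta}.
\end{equation}
The coefficients $[K]_{j-1}=\sum_k[\theta]_k(V(j)-V(j-k))$ are also nonnegative.

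Consider the series in two variables
\[
E(s,t)=\frac{f[s,t]-f'(s)}{t-s}=\sum_{k\ge2}p_k\sum_{a+b=k-2}(a+1)s^at^b,\qquad R(s,t)=\frac{E(s,t)}{f[s,t]}.
\]
Since $a+1\le k$, we have $E\preceq\eta[s,t]$. The series $f[s,t]-p_1$ has nonnegative coefficients with sum $\eta(1)<p_1$. Expanding in a geometric series, we obtain
\[
\frac1{f[s,t]}\preceq P(s,t):=\frac1{p_1-(f[s,t]-p_1)},\qquad P^\circ=\frac1{p_1-\eta}.
\]
Thus $R\preceq\bar R:=\eta[s,t]P(s,t)$. By \eqref{divided} and \eqref{theta},
\[
\bar R\cdot(2+\theta(t))\preceq\theta[s,t].
\]
We also have $R\cdot(\theta(1)-\theta(t))\preceq\bar R\cdot(1+\theta(t))$. Together these give
\begin{equation}\label{super}
\bar R\preceq\theta[s,t]+R\cdot(\theta(1)-\theta(t)).
\end{equation}

Now substitute $t=f(s)$, and keep the names $R$ and $\bar R$ for the resulting series in $s$. Then $t-s=\phi(s)$, $\phi(t)=\phi(s)f[s,t]$, and $f'(s)=f[s,t]-\phi(s)E(s,t)$. Therefore
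\[
T(1/\phi)=1/\phi-R,\qquad\text{and so}\qquad H_n-H_{n+1}=T^nR.
\]
Moreover $TK=(1/\phi-R)(\theta(1)-\theta(t))$, which gives
\[
K-TK=\theta[s,t]+R\cdot(\theta(1)-\theta(t)).
\]
So \eqref{super} says that $\bar R\preceq K-TK$. Applying $T^n$ and summing, we get
\[
\sum_{n<M}T^n\bar R\preceq K-T^MK\preceq K
\]
for every $M$. Since $T^nR\preceq T^n\bar R$, the lemma follows.
\end{proof}

\begin{lem}\label{key}
For every critical offspring law,
\[
\big|[H_n]_{j-1}-dV(j)\big|\le C\qquad(n\ge1,\ d\mid j),
\]
and $[H_n]_{j-1}=0$ if $n\ge1$ and $d\nmid j$. Each coefficient of $H_n$ converges as $n\to\infty$. Moreover, $\phi(s)H_n(s)\to1$ as $s\uparrow1$, uniformly in $n\ge0$.
\end{lem}

\begin{proof}
Summing over the $d$-th roots of unity $\omega$, put
\[
H^*(s)=\sum_\omega\frac{\omega}{\phi(\omega s)}=\frac{d\,s^{d-1}}{f(s)^d-s^d}=d\sum_{d\mid j}V(j)s^{j-1}.
\]
If $G\in\cA$ is a series in $s^d$, then $[H^*G]_{j-1}$ equals $d[G/\phi]_{j-1}$ for $d\mid j$ and vanishes otherwise. By Proposition \ref{algebra}(3),
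\begin{equation}\label{star}
H^*G-G(1)H^*\quad\text{has bounded coefficients.}
\end{equation}

\emph{Step 1: a fixed iterate.} Fix $m\ge1$ and write $f_m(s)=U(s^d)$. The series
\[
A(s)=d\,U'(s^d)=s^{1-d}f_m'(s),\qquad B(s)=d\,U[s^d,f(s)^d]
\]
are probability generating functions in $s^d$. Since $\phi\circ f_m=f_m\circ f-f_m$, we have
\begin{equation}\label{AB}
d\,\phi(f_m(s))=(f(s)^d-s^d)B(s),\qquad H_m=H^*A/B.
\end{equation}
On $[0,1]$ we have $f(s)\ge s$, and hence $B\ge A\ge f_m'\ge(f')^m$. By \eqref{Lam} and Proposition \ref{algebra}(1), both $A$ and $B$ belong to $\cA$.

Suppose that $B(s)=0$ with $|s|\le1$. Then $f_m(s)=1$ by \eqref{AB}, so $|f(s)|=1$. Since $p_0>0$, this forces $s^d=1$. But then $B(s)=1$, a contradiction. Hence $A/B\in\cA$, and \eqref{star} shows that $H_m-H^*$ has bounded coefficients.

\emph{Step 2: all later iterates.} Choose $m\ge1$ with $f'(1-Q_m)\ge4/5$, and let $\ell(s)=1-Q_m+Q_ms$. We use the Harris--Sevastyanov type change of variable
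\[
\hat f=\ell^{-1}\circ f\circ\ell,\qquad\gamma=\ell^{-1}\circ f_m.
\]
Here $\gamma$ generates the law of $Z_m$ given $Z_m>0$. Also $\hat f(0)=\Lambda(Q_m)>0$ and $\hat f'=f'\circ\ell$. So $\hat f$ is a critical probability generating function with $\hat p_1\ge4/5$. We mark the objects attached to it with a hat.

From $f_{m+n}=\ell\circ\hat f_n\circ\gamma$ and $\phi\circ\ell=Q_m\hat\phi$ we get $H_{m+n}=\gamma'\cdot(\hat H_n\circ\gamma)$. Lemma \ref{lazy}, applied to $\hat f$, now gives
\begin{equation}\label{tail}
\sum_{n\ge m}|[H_{n+1}-H_n]_k|\le[\gamma'\cdot(\hat K\circ\gamma)]_k=[H^*G]_k,\qquad G=\frac AB\,\big(\hat\theta(1)-\hat\theta\circ\gamma\big).
\end{equation}
The series $\hat\eta\circ\gamma=f'\circ f_m-\hat p_1$ belongs to $\cA$, because $f'\circ f_m\ge f'$ on $[0,1]$. Also $|\hat p_1-2\hat\eta\circ\gamma|\ge2/5$ on the closed disc. Hence $\hat\theta\circ\gamma\in\cA$. So $G\in\cA$ is a series in $s^d$ with $G(1)=0$, and by \eqref{star} the right side of \eqref{tail} is bounded in $k$.

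It follows that the coefficients of $H_n$ converge. Together with Step 1 for the indices $1,\dots,m$, it also follows that the coefficients of $H_n-H^*$ are bounded uniformly in $n\ge1$. For $n\ge1$, the series $W\circ f_n$ contains only powers of $s^d$, which gives the vanishing statement.

Finally, $H^*-1/\phi$ is bounded on $[0,1)$. Hence $|\phi(s)H_n(s)-1|\le C\phi(s)/(1-s)=C\Lambda(1-s)$ there.
\end{proof}

Next we pass from $H_n$ to the probabilities. Define
\[
c_n=\frac{\phi\circ f_n}{\Delta_n},\qquad\tilde c_n=\frac{\phi\circ F_{t_n}}{\Delta_n},\qquad V_c(j)=[c/\phi]_{j-1}=\sum_i[c]_iV(j-i).
\]
By \eqref{norms}, $\|c_n\|\le4$ and $\|\tilde c_n\|\le4$. For $n\ge1$, $c_n$ is a series in $s^d$. We have $f_n'=\Delta_nc_nH_n$ and, by \eqref{flow}, $F_{t_n}'=\Delta_n\tilde c_n/\phi$. Lemma \ref{key} therefore gives, uniformly in $n\ge1$,
\begin{equation}\label{formula}
\frac{j\,\PP(Z_n=j)}{\Delta_n}=dV_{c_n}(j)+O(1)\quad(d\mid j),\qquad\frac{j\,\PP(Y_{t_n}=j)}{\Delta_n}=V_{\tilde c_n}(j).
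\end{equation}

To compare $c_n$ and $\tilde c_n$ on $[0,1)$, take $0<q\le1$ and define $x(w)$ for $w\ge0$ by $W(1-x(w))=W(1-q)+w$. Thus $x(0)=q$ and $x'=-x\Lambda(x)$. Put $\kappa_q(w)=\phi(1-x(w))/\phi(1-q)$. Then
\begin{equation}\label{kappa}
\kappa_q(w)=\exp\Big(-\int_0^w\mu(v)\,dv\Big),\qquad\mu(v)=1-f'(1-x(v)).
\end{equation}
The function $\mu$ is positive, decreasing and at most $2\Lambda(q)$. In particular $w|\kappa_q'(w)|\le w\mu(w)e^{-w\mu(w)}$. Also $(1/x)'=\Lambda(x)/x\ge\Lambda(q)/q$ by concavity. Therefore
\begin{equation}\label{kbounds}
e^{-2\Lambda(q)w}\le\kappa_q(w)\le1,\qquad w|\kappa_q'(w)|\le1,\qquad x(w)\le\frac q{1+\Lambda(q)w}.
\end{equation}
By the definitions,
\[
\tilde c_n(s)=\kappa_{Q_n}(W(s)),\qquad c_n(s)=\kappa_{Q_n}\Big(\int_0^sH_n(t)\,dt\Big).
\]
Lemma \ref{key} shows that $\int_0^sH_n\sim W(s)$ as $s\uparrow1$, uniformly in $n$. By \eqref{kbounds}, $\kappa_q$ is $1$-Lipschitz as a function of $\log w$. Hence
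\begin{equation}\label{real}
\sup_{n\ge1}\,\big|c_n(s)-\kappa_{Q_n}(W(s))\big|\to0\qquad(s\uparrow1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
For fixed $s\in[0,1)$, the integrals $\int_0^sH_n$ are bounded in $n$. So $c_n(s)\to1$ by \eqref{kbounds}. Since $\|c_n\|\le4$, Vitali's theorem shows that $c_n\to1$ coefficientwise. Now $f_n'=\Delta_nc_nH_n$ shows that $\pi_j$ exists and that $j\pi_j=\lim_n[H_n]_{j-1}$. Part (1) follows from Lemma \ref{key}.

Put $r(j)=j\,\PP(Z_n=j)/\Delta_n$. By \eqref{formula} and Proposition \ref{renewal}(1), for multiples $j,k$ of $d$,
\[
r(j)\le CV(j),\qquad r(j)\le r(j+k)+C(1+V(k)).
\]
Let $M=\lceil1/Q_n\rceil$, and average the second inequality over $k=0,d,\dots,(M-1)d$. We have $\sum_jr(j)=1/\Delta_n$ and $V(Md)\le dV(M)\le C/\Lambda(Q_n)$, the last step by Proposition \ref{renewal}(2) and concavity of $\Lambda$. Thus
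\[
r(j)\le\frac1{M\Delta_n}+\frac C{\Lambda(Q_n)}\le\frac C{\Lambda(Q_n)}.
\]
This proves (2).
\end{proof}

The same argument, with steps $k=0,1,\dots,M-1$, shows that (2) also holds for $Y_{t_n}$. Now
\[
c_n'=-\frac{f_n'}{\Delta_n}\,(1-f'\circ f_n).
\]
The first factor has coefficients at most $C/\Lambda(Q_n)$, and the second has norm at most $4\Lambda(Q_n)$ by \eqref{norms}. The same is true for $\tilde c_n$. So there is a constant $C_0$ such that $1$, $c_n$ and $\tilde c_n$, for all $n\ge1$, belong to the convex symmetric set
\[
\mathcal{C}=\big\{c:\ \|c\|\le4,\ \ i\,|[c]_i|\le C_0\text{ for all }i\big\}.
\]

\begin{lem}\label{tauber}
Let $j_l\to\infty$ and $b_l\in\mathcal C$. Along a subsequence, the functions $y\mapsto V_{b_l}(\lceil yj_l\rceil)/V(j_l)$ converge locally uniformly on $(0,\infty)$ to a continuous function $\Phi$ with $|\Phi(y)|\le4(1+y)$. Along this subsequence, for every $\lambda>0$,
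\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda y}\Phi(y)\,dy=\lim_l\frac{b_l(e^{-\lambda/j_l})}{j_lV(j_l)\,\phi(e^{-\lambda/j_l})}.
\end{equation}
In particular, if $b_l(e^{-\lambda/j_l})\to0$ for every $\lambda>0$, then $V_{b_l}(j_l)=o(V(j_l))$.
\end{lem}

\begin{proof}
Let $c\in\mathcal C$. Then $V_c(j+1)-V_c(j)=\sum_{i=0}^j[c]_iu_{j-i}$. Writing $j=i+(j-i)$ and using Proposition \ref{renewal}, we get
\[
j\,|V_c(j+1)-V_c(j)|\le C_0\sum_{i=0}^ju_{j-i}+\sum_{i=0}^j|[c]_i|\,(j-i)u_{j-i}\le CV(j).
\]
Also $|V_c(\lceil yj\rceil)|\le4V(\lceil yj\rceil)\le4(1+y)V(j)$. Hence the rescaled functions are bounded by $4(1+y)$ and asymptotically equicontinuous on compact subsets of $(0,\infty)$. The Arzel\`a--Ascoli theorem gives $\Phi$. Dominated convergence, applied to $\sum_iV_c(i)s^{i-1}=c(s)/\phi(s)$, gives \eqref{laplace}.

For fixed $\lambda$, the denominator in \eqref{laplace} is bounded away from zero, by Proposition \ref{renewal}(2) and concavity of $\Lambda$. Under the last hypothesis, every subsequential limit $\Phi$ therefore has zero Laplace transform. So $\Phi(1)=0$.
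\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (3) and (4)]
Let $j_l\to\infty$ and let $n_l\ge1$ be arbitrary. By \eqref{real}, Lemma \ref{tauber} applies to $b_l=(c_{n_l}-\tilde c_{n_l})/2$. With \eqref{formula} and $V(j)\to\infty$, this proves (3).

In (4) we may pass to a subsequence on which $j_n$ is constant or tends to infinity. The first case is the definition of $\pi_j$. In the second case, \eqref{doubling} gives $\Lambda(Q_n)W(e^{-\lambda/j_n})\to0$ for every $\lambda>0$. So $c_n(e^{-\lambda/j_n})\to1$ by \eqref{kbounds} and \eqref{real}. Lemma \ref{tauber}, applied to $(c_n-1)/2$, gives $V_{c_n}(j_n)\sim V(j_n)$. We conclude by \eqref{formula} and part (1).
\end{proof}

\subsection{Proof of Corollary \ref{TV}}

Fix $M>0$, and let $J=J_n$ be the least integer with $\tau_{n,J}\ge M$. Then $J\to\infty$. Since $W(s)=\sum_jV(j)s^j/j$, for large $n$ we have
\[
\Delta_n\sum_{j<J}\frac{V(j)}j\le4Q_n\tau_{n,J-1}\le4MQ_n.
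\]
For each fixed $j\ge1$, both $\PP(Z_n=j)$ and $\PP(Y_{t_n}=j)$ are $O(\Delta_n)=o(Q_n)$. Theorem \ref{main}(3) therefore gives
\[
\sum_{1\le j<J}|\PP(Z_n=j)-\PP(Y_{t_n}=j)|=o(Q_n).
\]
By \eqref{flow} and the last bound in \eqref{kbounds},
\[
\PP(Y_{t_n}\ge J)\le2\big(1-F_{t_n}(1-1/J)\big)\le\frac{2Q_n}{1+M}.
\]
Both processes survive with probability $Q_n$. So the upper limit of the total variation distance is at most $2/(1+M)$, and $M$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{regular}}

We use the standard theorems on regular variation in \cite[Chapter 1]{BGT}. Karamata's Tauberian theorem, applied to $\sum_ju_js^j=1/\Lambda(1-s)$, gives
\begin{equation}\label{Vas}
V(j)\sim\frac1{\Gamma(1+\alpha)\Lambda(1/j)},\qquad\text{hence}\qquad\frac1{jV(j)\phi(e^{-\lambda/j})}\to\frac{\Gamma(1+\alpha)}{\lambda^{1+\alpha}}.
\end{equation}
The formula for $\pi_j$ now follows from Theorem \ref{main}(1).

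Since $\Lambda$ is concave, the monotone density theorem gives $x\Lambda'(x)/\Lambda(x)\to\alpha$ as $x\to0$. In the notation of \eqref{kappa}, as $q\to0$ and uniformly in $w$,
\[
\frac{d}{dw}\,\frac1{\Lambda(x(w))}=\alpha+o(1),\qquad\mu(w)=(1+\alpha+o(1))\Lambda(x(w)).
\]
Integrating, we obtain
\begin{equation}\label{klimit}
\kappa_q\big(\tau/\Lambda(q)\big)\to\exp\Big(-\int_0^\tau\frac{1+\alpha}{1+\alpha v}\,dv\Big)=\begin{cases}(1+\alpha\tau)^{-1-1/\alpha},&\alpha>0,\\ e^{-\tau},&\alpha=0.\end{cases}
\end{equation}
The convergence is uniform in $\tau\ge0$, because the functions are decreasing and the limit is continuous and vanishes at infinity.

For $1\le m\le n$, the event $D_n\le m$ says that exactly one member of generation $n-m$ has descendants in generation $n$. Hence, for $j\ge1$,
\begin{equation}\label{mrca}
\PP(D_n\le m,\ Z_n=j)=f_{n-m}'(f_m(0))\,\PP(Z_m=j)=\Delta_nH_{n-m}(1-Q_m)\,\PP(Z_m=j).
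\end{equation}
Divide by $\Delta_n$ and let $n\to\infty$. This gives $\pi_j\ge\PP(Z_m=j)\sum_ii\pi_i(1-Q_m)^{i-1}$, and the last sum is positive. So $\pi_j=0$ implies $\PP(Z_m=j)=0$ for all $m\ge1$, and the theorem is trivial for such $j$. For fixed $j$ with $\pi_j>0$ it is the definition of $\pi_j$.

By passing to subsequences, it remains to consider $n\to\infty$ and $j\to\infty$ with $d\mid j$. By \eqref{formula} and Theorem \ref{main}(1),
\[
\frac{\PP(Z_n=j)}{\Delta_n\pi_j}=\frac{V_{c_n}(j)}{V(j)}+o(1).
\]
So we must identify $\Phi(1)$ for any limit $\Phi$ given by Lemma \ref{tauber}.

Let $\alpha=0$. We may assume that $\tau_{n,j}\to\tau\in[0,\infty]$. The function $W(1-x)$ is slowly varying, so $\Lambda(Q_n)W(e^{-\lambda/j})\to\tau$ for every $\lambda>0$. By \eqref{real}, \eqref{Vas} and \eqref{klimit}, the Laplace transform of $\Phi$ is $e^{-\tau}/\lambda$. Hence $\Phi(1)=e^{-\tau}$.

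Let $\alpha>0$. We may assume that $jQ_n\to x\in[0,\infty]$. Karamata's integral theorem gives $W(1-v)\sim1/(\alpha\Lambda(v))$ as $v\to0$. So $\alpha\Lambda(Q_n)W(e^{-\lambda/j})\to(x/\lambda)^\alpha$. If $x=\infty$, then $\Phi=0$. Otherwise the Laplace transform of $\Phi$ is
\[
\Gamma(1+\alpha)\,\lambda^{-1-\alpha}\big(1+(x/\lambda)^\alpha\big)^{-1-1/\alpha}.
\]
For $\lambda>x$, termwise integration shows that this is also the transform of $y^\alpha h_\alpha(xy)$. Hence $\Phi(1)=h_\alpha(x)$.

For $0<x<\infty$, Theorem \ref{main}(2) and \eqref{Vas} now give $h_\alpha(x)\le Cx^{-\alpha}$. So $h_\alpha$ vanishes at infinity, in agreement with the case $x=\infty$. This completes the proof of uniform convergence.

Finally, $y^\alpha h_\alpha(y)/\Gamma(1+\alpha)$ has Laplace transform $(1+\lambda^\alpha)^{-1-1/\alpha}$. It is therefore the density of $X^{1/\alpha}S$, where $X$ has the gamma law with parameter $1+1/\alpha$, and $S>0$ is independent of $X$ with $\mathbb{E}e^{-\lambda S}=e^{-\lambda^\alpha}$. The density of $X^{1/\alpha}$ is positive and continuous on $(0,\infty)$. Conditioning on $S$ shows that the density of the product is bounded below on compact subsets of $(0,\infty)$. Thus $h_\alpha>0$. \qed

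\subsection{Proof of Theorem \ref{trees}}

Let $\mathbf t$ be a finite tree of height $h$ with $k\ge1$ vertices in generation $h$. Conditioning on $Z_n=j$ multiplies the probability that the first $h$ generations form $\mathbf t$ by
\[
\PP_k(Z_{n-h}=j)/\PP(Z_n=j).
\]
For (1) we must show that this ratio tends to $k$ when $j=j_n$. We have
\[
\frac1k\,(f_{n-h}^k)'-f_n'=f_{n-h}'\cdot\big(f_{n-h}^{k-1}-f_h'\circ f_{n-h}\big).
\]
Both terms in the last bracket are probability generating functions whose values at $0$ tend to $1$. So the bracket tends to zero in norm. Since $\Delta_{n-h}\sim\Delta_n$, Theorem \ref{main}(2) shows that the first $j$ coefficients of $f_{n-h}'$ are at most $C\Delta_nV(j)$ for large $n$. Therefore, uniformly in $j$,
\[
\frac jk\,\PP_k(Z_{n-h}=j)-j\,\PP(Z_n=j)=o(\Delta_nV(j)).
\]
The hypothesis of (1) now gives the required limit.

In (2) we have $m_n\to\infty$, and $m_n\le n$ for large $n$. By the last assertion of Lemma \ref{key}, $H_{n-m_n}(1-Q_{m_n})\sim1/\Delta_{m_n}$. So \eqref{mrca} gives
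\[
\PP(D_n\le m_n\mid Z_n=j_n)=(1+o(1))\,\frac{\PP(Z_{m_n}=j_n)/\Delta_{m_n}}{\PP(Z_n=j_n)/\Delta_n}.
\]
By Theorem \ref{regular}, the right side tends to $h_\alpha(y)/h_\alpha(x)$. \qed

\end{document}
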